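\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Optimal Decay Rate for a Structural Acoustics PDE Model with Thermal Dissipation Only}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a wave equation in a three dimensional chamber, coupled across a flat part of the boundary to a thermoelastic plate. The other walls are rigid, and heat conduction in the plate is the only damping. Avalos and Geredeli obtained the decay rate $t^{-1/8}$ for classical solutions under two geometric conditions on the rigid walls. We prove the rate $t^{-1/4}$ under these conditions, and also for cones and right cylinders, rectangular rooms included. The new rate is optimal. No chamber of revolution decays faster if the rotational inertia parameter satisfies $0\le\gamma<1$, and almost no circular cylinder does if $\gamma=1$. For $C^2$ chambers with no geometric condition we obtain the rate $1/\log t$, which is optimal as well.
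\end{abstract}

\section{Introduction}

\subsection{Opening Remark}

We consider an acoustic chamber $\Omega$ whose floor $\Gamma_0$ is a heat conducting elastic plate, and whose remaining walls $\Gamma_1$ are rigid and undamped. Sound can lose energy only indirectly: the acoustic pressure bends the plate, and the bending produces a temperature gradient. Avalos and Geredeli \cite{AG} showed that this mechanism yields a rational rate of decay, by bounding the resolvent of the generator on the imaginary axis by $C|\beta|^8$. Our purpose is to show that the correct exponent is $4$, and to determine what happens when their geometric conditions are dropped.

\subsection{PDE Model}

Let $\Omega\subset\mathbb{R}^3$ be a bounded connected Lipschitz domain with outer normal $\nu$. Let $\Gamma_0$ be a relatively open part of $\partial\Omega$ which is a Lipschitz domain in the plane $\{x_3=0\}$, with $\nu=-e_3$ on $\Gamma_0$. Put $\Gamma_1=\partial\Omega\setminus\overline{\Gamma}_0$. The system of \cite{AG} is
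\begin{align}
&\left\{\begin{array}{ll}
z_{tt}=\Delta z-z & \text{in }\Omega,\\
\partial_\nu z=0 \text{ on }\Gamma_1,\qquad \partial_\nu z=w_t & \text{on }\Gamma_0,
\end{array}\right.\label{sysw}\\
&\left\{\begin{array}{ll}
w_{tt}-\gamma\Delta w_{tt}+\Delta^2w+\alpha\Delta\theta+z_t|_{\Gamma_0}=0 & \text{in }\Gamma_0,\\
\theta_t-\Delta\theta+\theta-\alpha\Delta w_t=0 & \text{in }\Gamma_0,\\
w=\Delta w+(1-\mu)B_1w+\alpha\theta=\partial_n\theta+\lambda\theta=0 & \text{on }\partial\Gamma_0 .
\end{array}\right.\label{sysp}
\end{align}
Here $n$ is the outer normal of $\partial\Gamma_0$ and $B_1w=2n_1n_2w_{x_1x_2}-n_1^2w_{x_2x_2}-n_2^2w_{x_1x_1}$. The parameters satisfy $0\le\gamma\le1$, $\alpha>0$, $\lambda\ge0$ and $0<\mu<1$.

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $(\cdot,\cdot)_1$ and $\|\cdot\|_1$ for those of $H^1$. They are taken over the set on which the functions are defined. The trace $\tau u=u|_{\Gamma_0}$ satisfies
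\begin{equation}\label{trace}
\|\tau u\|^2\le C\|u\|\,\|u\|_1,\qquad u\in H^1(\Omega).
\end{equation}
For a frequency $\beta\ge1$ and functions on $\Gamma_0$ we use the weighted norms
\[
[\psi]_s^2=\sum_{j=0}^s\beta^{-2j}\|\nabla^j\psi\|^2\quad(s=1,3),\qquad
[y]_{-3}=\sup_{0\ne\psi\in C_0^\infty(\Gamma_0)}\frac{|(y,\psi)|}{[\psi]_3}.
\]
The positive constants $c$, $C$ may depend on the chamber and the physical parameters, but never on $\beta$ or on the angular index $m$ used later.

\section{Abstract Setup}

Since we allow edges, we work variationally. Let $V=H^2(\Gamma_0)\cap H_0^1(\Gamma_0)$ and
\begin{align*}
a(w,\psi)&=\mu(\Delta w,\Delta\psi)+(1-\mu)(\nabla^2w,\nabla^2\psi),\\
b(\theta,\eta)&=(\theta,\eta)_1+\lambda(\theta,\eta)_{L^2(\partial\Gamma_0)},\qquad
(v,\psi)_\gamma=(v,\psi)+\gamma(\nabla v,\nabla\psi).
\end{align*}
The bending form $a$ is coercive on $V$, and $a(w,\psi)=(\Delta w,\Delta\psi)$ for $\psi\in C_0^\infty(\Gamma_0)$. Let $H^1_{0,\gamma}$ be the completion of $V$ in $\|\cdot\|_\gamma$. A state $\Phi=[z,p,w,v,\theta]$, where $p$ and $v$ stand for $z_t$ and $w_t$, belongs to
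\begin{gather*}
\HH=H^1(\Omega)\times L^2(\Omega)\times V\times H^1_{0,\gamma}\times L^2(\Gamma_0),\\
\|\Phi\|_\HH^2=\|z\|_1^2+\|p\|^2+a(w,w)+\|v\|_\gamma^2+\|\theta\|^2 .
\end{gather*}
On the dense subspace $\VV=H^1(\Omega)\times H^1(\Omega)\times V\times V\times H^1(\Gamma_0)$ define
\begin{align*}
\mathfrak a(\Phi,\tilde\Phi)={}&(z,\tilde p)_1-(p,\tilde z)_1+a(w,\tilde v)-a(v,\tilde w)+(\tau p,\tilde v)-(v,\tau\tilde p)\\
&+\alpha(\theta,\Delta\tilde v)-\alpha(\Delta v,\tilde\theta)+b(\theta,\tilde\theta).
\end{align*}
We say that $\Phi\in\VV$ lies in $D(\A)$, with $\A\Phi=\Psi\in\HH$, if $(\Psi,\tilde\Phi)_\HH=-\mathfrak a(\Phi,\tilde\Phi)$ for all $\tilde\Phi\in\VV$. By Green's formula, $\Phi_t=\A\Phi$ is the weak form of (\ref{sysw})--(\ref{sysp}). All terms of $\mathfrak a$ but the last come in skew pairs, so
\begin{equation}\label{diss}
\Rea\mathfrak a(\Phi,\Phi)=b(\theta,\theta)\ge\|\theta\|_1^2,\qquad\Phi\in\VV .
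\end{equation}

\begin{theorem}\label{WP}
The operator $\A$ generates a contraction semigroup on $\HH$ and has compact resolvent. Its adjoint is the operator defined by the adjoint form.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{WP}:} Dissipativity follows from (\ref{diss}). In the equation $(I-\A)\Phi=[z^*,p^*,w^*,v^*,\theta^*]$, substitute $z=p+z^*$ and $w=v+w^*$. The resulting problem for $[p,v,\theta]$ is coercive on $H^1(\Omega)\times V\times H^1(\Gamma_0)$. Hence the Lax--Milgram and Lumer--Phillips theorems apply.

If $\Phi$ is bounded in $D(\A)$, then $p$, $v$, $\theta$ are bounded in $H^1(\Omega)$, $V$, $H^1(\Gamma_0)$. They are therefore precompact in the corresponding factors of $\HH$. Testing with $\tilde p$ and $\tilde v$ then shows that the functionals $(z,\cdot)_1$ and $a(w,\cdot)$ are precompact in $H^1(\Omega)'$ and $V'$. So the resolvent is compact. Finally, the adjoint form defines a maximal dissipative restriction of $\A^*$, which must be $\A^*$. \ $\square$

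\section{The Main Results}

\subsection{Statement of Results}

In every chamber $i\mathbb R\subset\rho(\A)$; see Theorem \ref{AB}. We may thus put
\[
\RR(i\beta)=(i\beta-\A)^{-1},\qquad d(t)=\|e^{\A t}\A^{-1}\| .
\]
The number $d(t)$ is the best constant in $\|\Phi(t)\|_\HH\le d(t)\|\A\Phi(0)\|_\HH$ for classical solutions. The two conditions of \cite{AG} are convexity of $\Gamma_1$, which we write in level set form, and a sign condition.

\begin{description}
\item[\textsf{(Geometry.1)}] $\Omega$ is convex, and some convex function $\ell\in C^2(\overline\Omega)$ vanishes on $\overline\Gamma_1$ and is negative on the rest of $\overline\Omega$.
\item[\textsf{(Geometry.2)}] For some $x_0\in\mathbb R^3$, $(x-x_0)\cdot\nu\le0$ on $\Gamma_1$.
\end{description}

\begin{theorem}\label{US}
Let $0\le\gamma\le1$, and assume one of the following.
\begin{enumerate}
\item[(a)] \textsf{(Geometry.1)} and \textsf{(Geometry.2)} hold.
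\item[(b)] There are a real vector field $h\in C^1(\overline\Omega)$ and $c_0>0$ such that
\[
h\cdot\nu=0\text{ on }\Gamma_1,\qquad h\cdot\nu\ge c_0\text{ on }\Gamma_0,\qquad Dh\,\xi\cdot\xi\ge c_0|\xi|^2\text{ in }\Omega .
\]
\item[(c)] $\Omega=\Gamma_0\times(0,L)$.
\end{enumerate}
Then $\|\RR(i\beta)\|\le C(1+|\beta|)^4$ for all real $\beta$, and $d(t)\le Ct^{-1/4}$ for $t\ge1$.
\end{theorem}

Case (b) includes every cone or pyramid with base $\Gamma_0$: take $h=x-x_0$, with $x_0$ the apex. Case (c) includes rectangular rooms, although these contain rays which never reach the floor.

We call $\Omega$ a \emph{chamber of revolution} if it is invariant under rotations about the $x_3$-axis and $\Gamma_0$ is a disc $\{r<R\}$, where $r^2=x_1^2+x_2^2$. We then put $R_*=\sup_\Omega r\ge R$.

\begin{theorem}\label{OPT}
In each of the following cases, $\limsup_{\beta\to\infty}\beta^{-4}\|\RR(i\beta)\|>0$, and $d(t)\ge ct^{-1/4}$ for all $t\ge1$.
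\begin{enumerate}
\item[(a)] $0\le\gamma<1$, and $\Omega$ is any chamber of revolution.
\item[(b)] $0<\gamma\le1$, $\Gamma_0$ is the unit disc, and $\Omega=\Gamma_0\times(0,L)$ with $L$ outside a set of measure zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{LOG}
Let $0\le\gamma\le1$.
\begin{enumerate}
\item[(a)] If $\partial\Omega$ is $C^2$, then $\|\RR(i\beta)\|\le Ce^{C|\beta|}$, and $d(t)\le C/\log t$ for $t\ge2$.
\item[(b)] If $\Omega$ is a chamber of revolution with $R_*>R$, then $d(t)\ge c/\log t$ for $t\ge2$.
\end{enumerate}
\end{theorem}

If a chamber of revolution has a $C^1$ boundary, its tangent plane along $\partial\Gamma_0$ is horizontal, and so $R_*>R$. We therefore obtain two-sided estimates.

\begin{corollary}
For every $\gamma\in[0,1]$, the exponents in Theorem \ref{US} are best possible. If $\gamma<1$, then $d(t)\asymp t^{-1/4}$ in every chamber of revolution which satisfies \textsf{(Geometry.1)} and \textsf{(Geometry.2)}, for instance in a spherical cap smaller than a half ball. In every $C^2$ chamber of revolution, $d(t)\asymp1/\log t$.
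\end{corollary}

\begin{remark}\rm
The boundary is taken to be $C^2$ in \cite{AG}. However, \textsf{(Geometry.2)} forces an edge. Suppose that $\partial\Omega$ is $C^1$, and let $x$ be a point of $\overline\Omega$ farthest from $x_0$. Then $(x-x_0)\cdot\nu(x)>0$, so $x\notin\overline\Gamma_1$. Thus $\partial\Omega$ is flat near $x$, which is impossible at a farthest point. For this reason we allow $\Gamma_0$ and $\Gamma_1$ to meet at an angle. Globally $C^2$ chambers are the subject of Theorem \ref{LOG}.
\end{remark}

\begin{remark}\rm
We do not claim the lower bound $t^{-1/4}$ for each individual chamber in Theorem \ref{US}. At the endpoint $\gamma=1$ our examples belong to case (c) of that theorem, and not to case (a). We also leave open the upper bound for the half ball, which lies on the border of \textsf{(Geometry.2)}.
\end{remark}

The upper bounds on $d(t)$ follow from the resolvent bounds by a known criterion.

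\begin{theorem}[\cite{BT}, \cite{BD}]\label{crit}
Let $A$ generate a bounded $C_0$-semigroup on a Hilbert space, with $i\mathbb R\subset\rho(A)$. If $\|(i\beta-A)^{-1}\|=O(|\beta|^s)$ for some $s>0$, then $\|e^{At}A^{-1}\|=O(t^{-1/s})$. If $\|(i\beta-A)^{-1}\|=O(e^{C|\beta|})$, then $\|e^{At}A^{-1}\|=O(1/\log t)$.
\end{theorem}

\subsection{Relevant Literature and Further Remarks}

Lasiecka and Lebiedzik \cite{LL} stabilized a thermal structural acoustic model by adding boundary feedback. Rational decay without such feedback was proved in \cite{AG16} for mechanically damped walls, and in \cite{AG} for (\ref{sysw})--(\ref{sysp}). We know of no earlier improvement of the exponent in \cite{AG}, and of no earlier lower bound for this system.

The exponent $4$ can be guessed from orders of magnitude. A pressure $p$ whose temporal and tangential frequencies are both of order $\beta$ produces $w\sim\beta^{-4}p$ and $\theta\sim\beta^{-3}p$. The dissipation $\|\nabla\theta\|^2$ is then of order $\beta^{-4}\|p\|^2$. Our proof avoids losses by measuring the pressure in the norm $[\,\cdot\,]_{-3}$, which the temperature controls at exactly this rate. This weak norm suffices, because the tangential derivative enters the Rellich identity with a favorable sign. In particular, the microlocal trace estimate used in \cite{AG} is not needed.

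Several ingredients come from earlier work. Recovering the plate velocity from the heat equation goes back to Avalos and Lasiecka \cite{AL}. Vector fields tangent to a convex rigid wall were constructed in \cite{LTZ} and \cite{LL}. We give a variant which is also transversal to the floor up to its edge. The passage from stationary observability to resolvent bounds is in the spirit of \cite{CPSST} and \cite{NPS}, and Proposition \ref{dual} adapts a passivity estimate from those papers. The coupling theorem of \cite{NPS} requires a coercive transfer function. It does not apply on $L^2(\Gamma_0)$, where the map from pressure to plate velocity is compact. Sharp rates for a different dynamic boundary condition were obtained in \cite{PV}. Logarithmic decay without geometric conditions originates in \cite{Le} and \cite{LR}. Proving its optimality by exponentially localized modes is a classical idea; see \cite{Le}, and \cite{MSW} for a recent coupled example.

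\section{Associated Spectral Analysis}

For $\Phi^*=[z^*,p^*,w^*,v^*,\theta^*]$, the equation $(i\beta-\A)\Phi=\Phi^*$ means that
\begin{gather}
p=i\beta z-z^*,\qquad v=i\beta w-w^*,\label{r1}\\
(z,\varphi)_1-\beta^2(z,\varphi)=(p^*+i\beta z^*,\varphi)+(v,\tau\varphi),\label{r2}\\
i\beta(v,\psi)_\gamma+a(w,\psi)+\alpha(\theta,\Delta\psi)+(\tau p,\psi)=(v^*,\psi)_\gamma,\label{r3}\\
i\beta(\theta,\eta)+b(\theta,\eta)-\alpha(\Delta v,\eta)=(\theta^*,\eta),\label{r4}
\end{gather}
for all $\varphi\in H^1(\Omega)$, $\psi\in V$ and $\eta\in H^1(\Gamma_0)$. By (\ref{diss}),
\begin{equation}\label{theta}
\|\theta\|_1^2\le\|\Phi\|_\HH\|\Phi^*\|_\HH .
\end{equation}

\begin{theorem}\label{AB}
$i\mathbb R\subset\rho(\A)$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{AB}:} As the resolvent is compact, it suffices to exclude eigenvalues. Let $\Phi^*=0$. Then $\theta=0$ by (\ref{theta}), so $\Delta v=0$ by (\ref{r4}), and hence $v=0$. If $\beta=0$, then (\ref{r1})--(\ref{r3}) give $\Phi=0$. Otherwise $w=0$, and (\ref{r3}) gives $\tau z=0$. Thus $z$ solves a Helmholtz equation with zero Cauchy data on $\Gamma_0$. Its extension by zero across $\Gamma_0$ is again a solution, and so is analytic. Hence $z=0$. \ $\square$

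\medskip
Complex conjugation shows that $\|\RR(-i\beta)\|=\|\RR(i\beta)\|$, and this norm is locally bounded. From now on we need only consider large positive $\beta$. The next two propositions will produce the lower bounds.

\begin{proposition}\label{dual}
Let $\Phi=[z,i\beta z,w,i\beta w,\theta]\in\VV$ satisfy, for all test functions,
\begin{gather}
(z,\varphi)_1-\beta^2(z,\varphi)=i\beta(w,\tau\varphi),\label{q1}\\
a(w,\psi)-\beta^2(w,\psi)_\gamma+i\beta(\tau z,\psi)+\alpha(\theta,\Delta\psi)=0,\label{q2}\\
|i\beta(\theta,\eta)+b(\theta,\eta)-i\alpha\beta(\Delta w,\eta)|\le\delta\|\eta\|_1 .\label{q3}
\end{gather}
Then $\|\Phi\|_\HH^2\le\delta^2\|\RR(i\beta)\|$.
\end{proposition}

\noindent\textbf{Proof of Proposition \ref{dual}:} Let $\Psi=\RR(i\beta)^*\Phi$, and call its temperature $\eta$. By Theorem \ref{WP},
\[
i\beta(\Phi',\Psi)_\HH+\mathfrak a(\Phi',\Psi)=(\Phi',\Phi)_\HH\qquad\text{for all }\Phi'\in\VV .
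\]
The choice $\Phi'=\Psi$ and (\ref{diss}) give $\|\eta\|_1^2\le\|\RR(i\beta)\|\,\|\Phi\|_\HH^2$. The choice $\Phi'=\Phi$ and (\ref{q1})--(\ref{q3}) give $\|\Phi\|_\HH^2\le\delta\|\eta\|_1$. Combine the two. \ $\square$

\begin{proposition}\label{time}
If $\beta\ge1$ and $\|\RR(i\beta)\|>2t+1$, then $d(t)>1/(2\beta)$.
\end{proposition}

\noindent\textbf{Proof of Proposition \ref{time}:} For $\Phi=\RR(i\beta)\Phi^*$ we have
\[
\Phi=e^{-i\beta t}e^{\A t}\Phi+\int_0^te^{-i\beta s}e^{\A s}\Phi^*\,ds .
\]
Hence $\|\Phi\|_\HH\le d(t)(\beta\|\Phi\|_\HH+\|\Phi^*\|_\HH)+t\|\Phi^*\|_\HH$. If $\beta d(t)\le1/2$, this gives $\|\RR(i\beta)\|\le2t+1$. \ $\square$

\section{Proof of Theorem \ref{US}}

We reduce the problem to one about the rigid chamber alone. Let $M(\beta)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{M}
\|u\|\le M(\beta)\big([\tau u]_{-3}+\|f\|+\|g\|\big)
\end{equation}
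whenever $u\in H^1(\Omega)$, $f\in L^2(\Omega)$ and $g\in L^2(\Gamma_0)$ satisfy
\begin{equation}\label{helm}
(u,\varphi)_1-\beta^2(u,\varphi)=(f,\varphi)+(g,\tau\varphi),\qquad\varphi\in H^1(\Omega).
\end{equation}
In Steps I and II we prove that, in every chamber,
\begin{equation}\label{transfer}
\|\RR(i\beta)\|\le C(1+M(\beta))^2\beta^4,\qquad\beta\ge1 .
\end{equation}
In the remaining steps we show that $M(\beta)\le C$ for large $\beta$ in cases (a)--(c). The decay rate then follows from Theorem \ref{crit}.

\medskip
\emph{Step I (The thermoelastic component).} Let $\Phi$ solve (\ref{r1})--(\ref{r4}), and put $N=\|\theta\|_1+\|\Phi^*\|_\HH$. By (\ref{r4}),
\begin{equation}\label{dv}
|(\Delta v,\eta)|\le C\beta N[\eta]_1,\qquad\eta\in H_0^1(\Gamma_0).
\end{equation}
Taking $\eta=v$ and using Poincar\'e's inequality, we get
\begin{equation}\label{v}
\|v\|_1\le C\beta N .
\end{equation}
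Now take $\psi\in C_0^\infty(\Gamma_0)$ in (\ref{r3}). Note that $[\Delta\psi]_1\le C\beta^2[\psi]_3$. By (\ref{r1}), (\ref{dv}) and (\ref{v}),
\begin{align*}
\beta|(v,\psi)_\gamma|&\le\beta|(v,\psi)|+\beta|(\Delta v,\psi)|\le C\beta^2N[\psi]_1,\\
|a(w,\psi)|&=\beta^{-1}|(\Delta v+\Delta w^*,\Delta\psi)|\le CN[\Delta\psi]_1\le C\beta^2N[\psi]_3 .
\end{align*}
The terms $\alpha(\theta,\Delta\psi)$ and $(v^*,\psi)_\gamma$ are also at most $C\beta^2N[\psi]_3$. Therefore $[\tau p]_{-3}\le C\beta^2N$, and by (\ref{r1}),
\begin{equation}\label{pressure}
[\tau z]_{-3}\le C\beta N .
\end{equation}

\emph{Step II (Recovery of the energy).} By (\ref{r2}), $u=z$ solves (\ref{helm}) with $f=p^*+i\beta z^*$ and $g=v$. Here $\|f\|+\|g\|\le C\beta N$. So (\ref{M}) and (\ref{pressure}) give $\|z\|\le CM(\beta)\beta N$. Taking $\varphi=z$ in (\ref{r2}), we then find
\[
\|z\|_1+\|p\|\le C(\beta\|z\|+\beta N)\le C(1+M(\beta))\beta^2N .
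\]
Next, (\ref{r1}) and (\ref{v}) give $\|w\|_\gamma\le CN$. Taking $\psi=w$ in (\ref{r3}), we obtain
\[
a(w,w)\le C\beta^2N^2+CN\,a(w,w)^{1/2}+C(\beta\|z\|_1+N)N .
\]
Hence $a(w,w)\le C(\|z\|_1^2+\beta^2N^2)$. Altogether, with (\ref{theta}),
\[
\|\Phi\|_\HH\le C(1+M(\beta))\beta^2\Big(\|\Phi\|_\HH^{1/2}\|\Phi^*\|_\HH^{1/2}+\|\Phi^*\|_\HH\Big).
\]
Young's inequality yields (\ref{transfer}).

\medskip
\emph{Step III (An interpolation inequality).} We claim that for every $\epsilon>0$ there is $C_\epsilon$, independent of $\beta$, with
\begin{equation}\label{interp}
\|y\|\le\epsilon[y]_1+C_\epsilon[y]_{-3},\qquad y\in H^1(\Gamma_0).
\end{equation}
Let $\delta=\epsilon^2/\beta$ with $\epsilon$ small, and let $S_\delta=\{x\in\Gamma_0:\dist(x,\partial\Gamma_0)\le\delta\}$. Since $\Gamma_0$ is Lipschitz,
\[
\|y\|^2_{L^2(S_{4\delta})}\le C\delta\|y\|\,\|y\|_1\le C\epsilon^2[y]_1^2 .
\]
Let $\psi$ be the convolution of $y\mathbf 1_{\Gamma_0\setminus S_{2\delta}}$ with a standard mollifier of radius $\delta$. Then $\psi\in C_0^\infty(\Gamma_0)$ and $[\psi]_3\le C_\epsilon\|y\|$. Moreover,
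\[
\|y-\psi\|\le\delta\|\nabla y\|+2\|y\|_{L^2(S_{4\delta})}\le C\epsilon[y]_1 .
\]
Inserting these bounds in $\|y\|^2=(y,y-\psi)+(y,\psi)$ and renaming $\epsilon$, we get (\ref{interp}).

\medskip
\emph{Step IV (The wave estimate in case (b)).} We use two facts about Lipschitz domains. Suppose that $u\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$ and $\partial_\nu u\in L^2(\partial\Omega)$. First, by a theorem of Ne\v cas \cite[Theorem 4.24]{McL},
\begin{equation}\label{necas}
\|u\|_{H^1(\partial\Omega)}\le C\big(\|u\|_1+\|\Delta u\|+\|\partial_\nu u\|_{L^2(\partial\Omega)}\big).
\end{equation}
Second, $u$ is a limit of functions in $C^\infty(\overline\Omega)$ in the norm on the right of (\ref{necas}); see \cite{CD} and \cite[Lemma 3.8]{GPS}.

The Rellich identity therefore holds for solutions of (\ref{helm}). Put $Q=(\beta^2-1)|u|^2-|\nabla u|^2$. Since $h\cdot\nu=\partial_\nu u=0$ on $\Gamma_1$, the identity reads
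\begin{multline}\label{rellich}
\int_\Omega\big\{2\Rea(Dh\,\nabla u\cdot\nabla\bar u)+(\dv h)Q\big\}\\
=2\Rea\int_\Omega f\,h\cdot\nabla\bar u+\int_{\Gamma_0}\big\{2\Rea(g\,h\cdot\nabla\bar u)+(h\cdot\nu)Q\big\}.
\end{multline}
On $\Gamma_0$ we have $|\nabla u|^2=|\nabla\tau u|^2+|g|^2$ and $h\cdot\nu\ge c_0$. So the last integral is at most
\[
C(\beta^2\|\tau u\|^2+\|g\|^2)-\tfrac{c_0}2\|\nabla\tau u\|^2 .
\]
Choose a real $q\in C^\infty(\overline\Omega)$ with $c_0/2\le\dv h-q\le3c_0/2$. Taking $\varphi=qu$ in (\ref{helm}) gives
\[
\Big|\int_\Omega qQ\Big|\le C\big(\|u\|\,\|\nabla u\|+\|f\|\,\|u\|+\|g\|\,\|\tau u\|\big).
\]
After $qQ$ is subtracted, the integrand on the left of (\ref{rellich}) is at least $\frac{c_0}2(|\nabla u|^2+(\beta^2-1)|u|^2)$. For large $\beta$ we absorb the lower order terms, and arrive at
\[
\|\nabla u\|+\beta\|u\|+\|\nabla\tau u\|\le C\big(\beta\|\tau u\|+\|f\|+\|g\|\big).
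\]
By (\ref{interp}), for small $\epsilon$,
\[
\beta\|\tau u\|\le2\epsilon\|\nabla\tau u\|+2C_\epsilon\beta[\tau u]_{-3}.
\]
Absorbing the tangential derivative, we conclude that $M(\beta)\le C$.

\medskip
\emph{Step V (Case (a) implies case (b)).} Fix $x_*\in\Gamma_0$. By convexity,
\[
(x-x_*)\cdot\nabla\ell(x)\ge-\ell(x_*)>0\qquad\text{on }\overline\Gamma_1 .
\]
Thus $\nu=\nabla\ell/|\nabla\ell|$ on $\Gamma_1$, and the horizontal part of $\nabla\ell$ does not vanish on $\partial\Gamma_0$. After replacing $x_0$ by $2x_0-x_*$, the field $h_0=x-x_0$ satisfies the strict inequality $h_0\cdot\nabla\ell<0$ on $\overline\Gamma_1$. On $\Gamma_0$, $h_0\cdot\nu$ is a constant $\eta_0$, and $\eta_0>0$ by the divergence theorem.

We correct $h_0$ in two boundary layers. Let $\chi(s)=(1-s)_+^2$, so that $-\chi'\ge2\chi$ for $s\ge0$. Let $\sigma\le0$ be convex and $C^2$. Let $q\ge0$ be $C^1$, with $|\nabla q|^2\le Kq$, on the layer $\{\sigma\ge-\epsilon\}$. Then the field $X=q\,\chi(-\sigma/\epsilon)\nabla\sigma$ satisfies
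\begin{equation}\label{layer}
DX\,\xi\cdot\xi\ge\chi(-\sigma/\epsilon)\Big(\frac{2q}\epsilon(\nabla\sigma\cdot\xi)^2-\sqrt{Kq}\,|\xi|\,|\nabla\sigma\cdot\xi|\Big)\ge-\frac{K\epsilon}8|\xi|^2 .
\end{equation}
Write $\ell_3=\partial\ell/\partial x_3$. For a constant $T>0$ define
\begin{align*}
h_1&=h_0-T(\ell_3)_+^2\,\chi(x_3/\epsilon_1)\,e_3,\\
h&=h_1+q_2\,\chi(-\ell/\epsilon_2)\nabla\ell,\qquad q_2=-\frac{h_1\cdot\nabla\ell}{|\nabla\ell|^2}.
\end{align*}
Since $h_1\cdot\nabla\ell\le h_0\cdot\nabla\ell$, the function $q_2$ is positive and $C^1$ near $\overline\Gamma_1$. So (\ref{layer}) applies to both corrections, with $\sigma=-x_3$ and $\sigma=\ell$. Given $T$, we choose $\epsilon_1$ and then $\epsilon_2$ so small that $Dh\,\xi\cdot\xi\ge|\xi|^2/2$. By construction, $h\cdot\nu=0$ on $\Gamma_1$. On $\Gamma_0$,
\[
h\cdot\nu=\eta_0+T(\ell_3)_+^2-q_2\,\chi(-\ell/\epsilon_2)\,\ell_3 .
\]
This is at least $\eta_0$, except possibly at points near $\partial\Gamma_0$ where $\ell_3>0$. At such points,
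\[
h\cdot\nu\ge\eta_0+T\ell_3^2\Big(1-\frac{\ell_3^2}{|\nabla\ell|^2}\Big)-C_1\ell_3\ge\eta_0+c_1T\ell_3^2-C_1\ell_3\ge\eta_0-\frac{C_1^2}{4c_1T},
\]
where $c_1,C_1>0$ do not depend on $T$. If $T$ is fixed large enough at the outset, $h$ satisfies (b).

\medskip
\emph{Step VI (The wave estimate in case (c)).} Let $\psi_k$ be an orthonormal basis of Neumann eigenfunctions of $-\Delta$ on $\Gamma_0$, with eigenvalues $s_k^2$. Put $\kappa_k^2=\beta^2-1-s_k^2$. The coefficients of $u$ in this basis satisfy
\[
-u_k''-\kappa_k^2u_k=f_k\ \text{ on }(0,L),\qquad-u_k'(0)=g_k,\qquad u_k'(L)=0 .
\]
If $s_k\le\beta$, then $\kappa_k^2\ge-1$, so $\cos\kappa_kx_3$ and $\kappa_k^{-1}\sin\kappa_kx_3$ are uniformly bounded on $(0,L)$. Solving the Cauchy problem from $x_3=0$ gives
\[
\|u_k\|\le C(|u_k(0)|+|g_k|+\|f_k\|).
\]
If $s_k>\beta$, then $-\kappa_k^2>1$, and multiplication by $\bar u_k$ gives
\[
\|u_k\|+|u_k(0)|\le C(|g_k|+\|f_k\|).
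\]
With $y=\sum_{s_k\le\beta}u_k(0)\psi_k$ we thus have
\[
\|u\|\le C(\|y\|+\|f\|+\|g\|),\qquad\|\tau u-y\|\le C(\|f\|+\|g\|).
\]
Since $[y]_1\le\sqrt2\|y\|$, inequality (\ref{interp}) gives
\[
\|y\|\le C[y]_{-3}\le C([\tau u]_{-3}+\|\tau u-y\|).
\]
Hence $M(\beta)\le C$. The proof of Theorem \ref{US} is complete. \ $\square$

\section{Proof of Theorem \ref{OPT}}\label{sec:opt}

Let $\Omega$ be a chamber of revolution, and let $\phi$ be the polar angle. \emph{Sector $m$} consists of the functions $F(r,x_3)e^{im\phi}$. Distinct sectors are orthogonal for all our forms. In sector $m$ we have $|\nabla u|\ge m|u|/r$. Consequently, for $z\in H^1(\Omega)$, $\eta\in H^1(\Gamma_0)$ and $w\in V$ in this sector,
\begin{equation}\label{sector}
\|\tau z\|^2\le\frac Cm\|z\|_1^2,\qquad\|\eta\|\le\frac Rm\|\nabla\eta\|,\qquad\|\nabla w\|\le\frac Rm\|\Delta w\| .
\end{equation}
The first inequality uses (\ref{trace}), and the last uses $\|\nabla w\|^2\le\|w\|\,\|\Delta w\|$.

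Suppose that $\Phi$ lies in sector $m$ and satisfies (\ref{q1})--(\ref{q2}), with $0<\beta\le Cm$. By (\ref{sector}), inequality (\ref{q3}) holds with $\delta=C(\|\theta\|_1+\|\Delta w\|)$. So Proposition \ref{dual} gives
\begin{equation}\label{lower}
\|\Phi\|_\HH^2\le C\|\RR(i\beta)\|\big(\|\theta\|_1^2+\|\Delta w\|^2\big).
\end{equation}
We will find a frequency with
\begin{equation}\label{goal}
0<\beta\le Cm,\qquad\|\RR(i\beta)\|\ge cm^4,
\end{equation}
for every large $m$ in case (a), and for every large power $m$ of $2$ in case (b). These frequencies necessarily tend to infinity, so (\ref{goal}) proves the first assertion. For the second, let $t$ be large, and take the least such $m$ with $cm^4>2t+1$. Proposition \ref{time} gives $d(t)\ge c/m\ge ct^{-1/4}$. Since $d$ is nonincreasing, this extends to all $t\ge1$.

\medskip
\emph{Step I (Modes of the undamped system).} In this step we fix any $r_1$ with
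\begin{equation}\label{rone}
\sqrt\gamma\,R<r_1<R_*,
\end{equation}
and put $\Lambda=m/r_1$. Such an $r_1$ exists in case (a).

Let $\A_0$ be the operator obtained by deleting the temperature from $\HH$ and $\mathfrak a$. It is skew-adjoint and invertible, with compact resolvent, by the arguments already given. Its restriction to sector $m$ has an orthonormal basis of eigenvectors
\[
\Phi_j=[z_j,i\beta_jz_j,w_j,i\beta_jw_j].
\]
These satisfy (\ref{q1})--(\ref{q2}) with $\theta=0$. Let $J=\{j:0<\beta_j\le\Lambda\}$. We claim that, for large $m$,
\begin{equation}\label{count}
\#J\ge cm^2 .
\end{equation}

Choose $r_2\in(r_1,R_*)$ and a square in $\{(r,x_3):r>r_2\}$ whose rotation is compactly contained in $\Omega$. Let $z=r^{-1/2}Fe^{im\phi}$, extended by zero. Here $F$ ranges over the span of the Dirichlet eigenfunctions of the square with eigenvalue at most $\frac12(r_1^{-2}-r_2^{-2})m^2$. This space has dimension at least $cm^2$. Since
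\[
\|\nabla z\|^2=2\pi\iint\Big(|\nabla F|^2+\frac{m^2-1/4}{r^2}|F|^2\Big)\,dr\,dx_3,
\]
its nonzero elements satisfy $\|z\|_1^2<\Lambda^2\|z\|^2$ for large $m$.

For $\Phi=[z,i\Lambda z,0,0]$ we have $\A_0^{-1}\Phi=[\zeta,z,0,0]$, where $(\zeta,\varphi)_1=-i\Lambda(z,\varphi)$ for all $\varphi$. Therefore
\[
(i\A_0^{-1}\Phi,\Phi)_\HH=2\Lambda\|z\|^2>\Lambda^{-1}\|\Phi\|_\HH^2 .
\]
The compact self-adjoint operator $i\A_0^{-1}$ has eigenvalues $1/\beta_j$. The min-max principle now gives (\ref{count}).

Next we bound the plate components. If $w\in V$ lies in sector $m$, then $(\partial_1\pm i\partial_2)w$ lies in sector $m\pm1$. Applying (\ref{sector}) to these two functions gives $\|\nabla^2w\|\ge\frac{m-1}R\|\nabla w\|$. Hence
\[
a(w,w)\ge\Big(\frac{m-1}R\Big)^2\|\nabla w\|^2,\qquad
\Lambda^2\|w\|_\gamma^2\le\frac{\gamma m^2+R^2}{r_1^2}\|\nabla w\|^2 .
\]
By (\ref{rone}), it follows that $a(w,w)-\Lambda^2\|w\|_\gamma^2\ge c\|\Delta w\|^2$ for large $m$. Let $A_D$ be $-\Delta$ on $\Gamma_0$ with Dirichlet conditions. Take $\psi=w_j$ in (\ref{q2}), and use $|(\tau z_j,w_j)|\le\|A_D^{-1}\tau z_j\|\,\|\Delta w_j\|$. We obtain
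\begin{equation}\label{wj}
\|\Delta w_j\|\le Cm\|A_D^{-1}\tau z_j\|,\qquad j\in J .
\end{equation}

\emph{Step II (Conclusion in case (a)).} Let $e_k$, $k\ge1$, be the normalized eigenfunctions of $A_D$ in sector $m$. Their eigenvalues are $(j_{m,k}/R)^2$, where the Bessel zeros satisfy $j_{m,k}\ge m+(k-1)\pi$ \cite[Chapter XV]{W}.

Define $\zeta_k\in H^1(\Omega)$ by $(\varphi,\zeta_k)_1=(\tau\varphi,e_k)$ for all $\varphi$. By (\ref{sector}), $\|\zeta_k\|_1^2\le C/m$. Bessel's inequality for the orthonormal system $\{\Phi_j\}$ gives
\[
\sum_j|(\tau z_j,e_k)|^2=\sum_j|(\Phi_j,[\zeta_k,0,0,0])_\HH|^2\le\frac Cm .
\]
Summing (\ref{wj}), we get
\[
\sum_{j\in J}\|\Delta w_j\|^2\le Cm^2\cdot\frac1m\sum_{k\ge1}j_{m,k}^{-4}\le Cm^{-2}.
\]
By (\ref{count}), some $j\in J$ has $\|\Delta w_j\|^2\le Cm^{-4}$. For this mode, (\ref{lower}) gives (\ref{goal}).

\medskip
\emph{Step III (Case (b): an acoustic mode which barely excites the plate).} When $\gamma=1$ the plate resonances cannot be avoided as in Step I. We use instead the explicit modes of the cylinder. Put $\sigma=\pi^2/L^2$. It suffices to treat almost every $\sigma$ in a fixed compact interval of $(0,\infty)$. All functions below lie in sector $m$.

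The normalized Neumann eigenfunctions $\psi_k$ of the disc are multiples of $J_m(s_kr)e^{im\phi}$, where $s_k>m$ and $J_m'(s_k)=0$. We need the following standard facts \cite{W}.

\begin{itemize}
\item The $s_k$ are separated by a constant independent of $m$. Indeed, they interlace with the zeros of $J_m$, and $|J_m''|\le|J_m|+|J_m'|$ on $[m,\infty)$.
\item By Sturm comparison, for large $m$ one of them, say $s_*$, lies in $[2m,3m]$.
\item Its eigenfunction $\psi_*$ satisfies $|\psi_*|^2=s_*^2/(\pi(s_*^2-m^2))\le1$ on $r=1$. By Bessel's equation, $|\nabla^j\psi_*|\le Cm^j$ for $j\le4$ and $1-1/m\le r\le1$.
\end{itemize}

Now let $e_l$ be the plate eigenfunctions, so that $a(e_l,\psi)=\omega_l^2(e_l,\psi)_\gamma$ with $\omega_l>0$, chosen orthonormal for $(\cdot,\cdot)_\gamma$. Since $\gamma>0$, (\ref{sector}) gives
\begin{equation}\label{parseval}
\sum_l|(\rho,e_l)|^2\le Cm^{-2}\|\rho\|^2,\qquad\rho\in L^2(\Gamma_0).
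\end{equation}
Put $c_l=(\psi_*,e_l)$, $P=I-\gamma\Delta$ and $\omega_*^2=s_*^4/(1+\gamma s_*^2)$. Then $\omega_*\asymp m$ and $\Delta^2\psi_*=\omega_*^2P\psi_*$.

Multiply $\psi_*$ by a smooth radial cutoff at scale $1/m$, so as to get $\psi^\circ\in C_0^\infty(\Gamma_0)$ which equals $\psi_*$ for $r\le1-1/m$. The functions
\[
\rho_1=(\Delta^2-\omega_*^2P)\psi^\circ,\qquad\rho_2=P(\psi_*-\psi^\circ)
\]
are supported in the remaining annulus. Hence $\|\rho_1\|\le Cm^{7/2}$ and $\|\rho_2\|\le Cm^{3/2}$. Since $(\rho_1,e_l)=(\omega_l^2-\omega_*^2)(P\psi^\circ,e_l)$, we have for $\omega_l\ge2\omega_*$
\[
(1+\gamma s_*^2)c_l=(\rho_2,e_l)+\frac{(\rho_1,e_l)}{\omega_l^2-\omega_*^2}.
\]
Thus (\ref{parseval}) gives
\begin{equation}\label{cl}
\sum_l|c_l|^2\le Cm^{-2},\qquad\sum_{\omega_l\ge2\omega_*}|c_l|^2\le Cm^{-3}.
\end{equation}

Consider the rigid chamber frequencies $b_n=(1+s_*^2+\sigma n^2)^{1/2}$, for integers $Km\le n<2Km$. Here $K$ is a fixed integer so large that $b_n\ge4\omega_*$. The $b_n$ are of order $m$ and are uniformly separated. Put
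\[
S_n=\sum_l\frac{|c_l|^2}{(1+|\omega_l-b_n|)^2}.
\]
Splitting the sum at $\omega_l=2\omega_*$ and using (\ref{cl}), we find $\sum_nS_n\le Cm^{-3}$. So for more than half of the indices $n$,
\begin{equation}\label{Sn}
S_n\le Cm^{-4}.
\end{equation}

Call $n$ \emph{isolated} if
\begin{equation}\label{gap}
|b_n^2-1-s_k^2-\sigma q^2|\ge2/m\quad\text{for all }s_k\ne s_*\text{ and all integers }q\ge0 .
\end{equation}
For large $m$, a violation requires $s_k,q\le Cm$ and $q\ne n$. For a given pair $(k,q)$, it confines $\sigma$ to an interval of length
\[
\frac4{m|n^2-q^2|}\le\frac4{m^2|n-q|}.
\]
There are $O(m)$ relevant values of $k$. Hence a given $n$ fails to be isolated only for a set of $\sigma$ of measure at most $Cm^{-1}\log m$. By Markov's inequality, the same bound holds for the set of $\sigma$ for which at least half of the indices fail. It is summable over the powers $m$ of $2$. By the Borel--Cantelli lemma, for almost every $\sigma$ and every large power $m$ of $2$, some $n$ satisfies both (\ref{Sn}) and (\ref{gap}). Fix such an $n$.

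\medskip
\emph{Step IV (Conclusion in case (b)).} Define the nonresonant response of the plate,
\[
y=\sum_{|\omega_l-b_n|\ge1}\frac{c_l\,e_l}{\omega_l^2-b_n^2}.
\]
Then $a(y,y)\le4S_n$, and the omitted coefficients satisfy $\sum_{|\omega_l-b_n|<1}|c_l|^2\le4S_n$. By (\ref{Sn}) and (\ref{sector}),
\begin{gather}
\|\Delta y\|+m\|\nabla y\|+m^2\|y\|\le Cm^{-2},\label{y1}\\
|a(y,\psi)-b_n^2(y,\psi)_\gamma-(\psi_*,\psi)|\le Cm^{-2}\|\nabla\psi\|,\qquad\psi\in V.\label{y2}
\end{gather}
Also, $(y,\psi_*)$ is real.

Write $\kappa_k^2=\beta^2-1-s_k^2$, and define $\kappa_*$ likewise. As a function of $\beta^2$, the quantity $\kappa_*\tan\kappa_*L$ vanishes at $b_n^2$, and has derivative close to $L/2$ nearby. By (\ref{y1}) and the intermediate value theorem, there is $\beta$ with
\[
-\kappa_*\tan\kappa_*L=\beta^2(y,\psi_*),\qquad|\beta^2-b_n^2|\le Cm^{-2}.
\]
Set $w=-i\beta y$ and
\[
z=\psi_*\frac{\cos\kappa_*(L-x_3)}{\cos\kappa_*L}-\beta^2\sum_{s_k\ne s_*}(y,\psi_k)\,\psi_k\,\frac{\cos\kappa_k(L-x_3)}{\kappa_k\sin\kappa_kL}.
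\]
The series converges in $H^1(\Omega)$. Its sum solves the Helmholtz equation, with $\partial_\nu z=\beta^2y=i\beta w$ on $\Gamma_0$ and $\partial_\nu z=0$ on $\Gamma_1$. So (\ref{q1}) holds. The terms are mutually orthogonal, and the first one shows that $\|z\|\ge c$.

For real $\kappa^2$ one has the elementary bound
\[
|\kappa^{-1}\cot\kappa L|\le C\big(1+\dist(\kappa^2,\{\sigma q^2:q\in\mathbb Z\})^{-1}\big).
\]
Hence (\ref{gap}) and (\ref{y1}) give $\|\tau z-\psi_*\|\le Cm\beta^2\|y\|\le C/m$. Together with (\ref{y1}), (\ref{y2}) and (\ref{sector}), this shows that
\[
E(\psi):=a(w,\psi)-\beta^2(w,\psi)_\gamma+i\beta(\tau z,\psi)\quad\text{satisfies}\quad|E(\psi)|\le\frac Cm\|\nabla\psi\| .
\]
We let the temperature absorb this residual. Define $\theta\in H_0^1(\Gamma_0)$ by $\alpha(\nabla\theta,\nabla\psi)=E(\psi)$ for all $\psi\in V$. Then (\ref{q2}) holds, and
\[
\|\theta\|_1+\|\Delta w\|\le C/m,\qquad\|\Phi\|_\HH\ge\beta\|z\|\ge cm .
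\]
Now (\ref{lower}) gives (\ref{goal}). The proof of Theorem \ref{OPT} is complete. \ $\square$

\section{Proof of Theorem \ref{LOG}}

\emph{Step I (The upper bound).} By (\ref{transfer}) and Theorem \ref{crit}, it suffices to show that $M(\beta)\le Ce^{C\beta}$. We use the following consequence of \cite[Theorem 1]{BM}. Let $\widetilde\Omega$ be a bounded connected $C^2$ domain, and let $O\subset\widetilde\Omega$ be open and nonempty. Then every linear combination $U$ of Neumann eigenfunctions of $-\Delta$ with eigenvalues at most $\Lambda^2$ satisfies
\begin{equation}\label{spec}
\|U\|_{L^2(\widetilde\Omega)}\le Ce^{C\Lambda}\|U\|_{L^2(O)} .
\end{equation}

Choose a small nonzero function $\sigma\ge0$ in $C_0^\infty(\Gamma_0)$, such that $O=\{-\sigma(x_1,x_2)<x_3<0\}$ stays away from the rest of $\overline\Omega$. Attach $O$ to $\Omega$ along $\{\sigma>0\}$. This gives a $C^2$ domain $\widetilde\Omega$. Let $\chi\in C_0^\infty(\Gamma_0)$ equal $1$ on the support of $\sigma$.

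Given a solution $u$ of (\ref{helm}), put $y=\chi\tau u$. Choose $Y\in H^1(\Omega)$ with $\tau Y=y$ and $\|Y\|_1\le C\|y\|_{H^{1/2}}$. The function $\tilde u$ equal to $u-Y$ in $\Omega$ and to $0$ in $O$ lies in $H^1(\widetilde\Omega)$. For $\varphi\in H^1(\widetilde\Omega)$,
\[
|(\tilde u,\varphi)_1-\beta^2(\tilde u,\varphi)|\le C\varrho\|\varphi\|_1,\qquad\varrho=\|f\|+\|g\|+\beta^2\|y\|_{H^{1/2}} .
\]
Write $\tilde u=U+U'$, where $U$ is the spectral projection onto the eigenvalues at most $4\beta^2$. The choice $\varphi=U'$ gives $\|U'\|_1\le C\varrho$. Since $U=-U'$ in $O$, (\ref{spec}) gives $\|U\|\le Ce^{C\beta}\varrho$. Hence
\begin{equation}\label{exp}
\|u\|\le Ce^{C\beta}\big(\|f\|+\|g\|+\|y\|_{H^{1/2}}\big).
\end{equation}
By interpolation in $\mathbb R^2$ and by (\ref{necas}), for $0<\epsilon\le1$,
\begin{align*}
\|y\|_{H^{1/2}}&\le\epsilon\|y\|_{H^1}+\epsilon^{-7}\|y\|_{H^{-3}}\\
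&\le C\epsilon\big(\beta^2\|u\|+\|f\|+\|g\|\big)+C\epsilon^{-7}[\tau u]_{-3}.
\end{align*}
Take $\epsilon=e^{-C'\beta}$ with $C'$ large. The term $\|u\|$ is then absorbed in (\ref{exp}), and we obtain $M(\beta)\le Ce^{C\beta}$.

\medskip
\emph{Step II (The lower bound).} Choose $R<r_0<r_1<R_*$. Then (\ref{rone}) holds for every $\gamma\le1$. By Step I of Section \ref{sec:opt}, for each large $m$ there is a normalized mode $[z,i\beta z,w,i\beta w]$ in sector $m$ with $0<\beta\le m/r_1$. By (\ref{wj}) and (\ref{sector}), it satisfies
\begin{equation}\label{wsmall}
\|\Delta w\|\le Cm^{-1}\|\tau z\|,\qquad\|w\|\le Cm^{-3}\|\tau z\| .
\end{equation}
We apply an Agmon estimate. Fix $\delta>0$ with $\vartheta:=r_0^2(r_1^{-2}+\delta^2)<1$, and put
\[
W=\exp\big(-\delta m\min\{(r-R)_+,\,r_0-R\}\big).
\]
Then $W=1$ on $\Gamma_0$. Taking $\varphi=W^2z$ in (\ref{q1}), we get
\[
\|Wz\|_1^2\le\int_\Omega\big(\beta^2W^2+|\nabla W|^2\big)|z|^2+\beta|(w,\tau z)| .
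\]
On $\{r<r_0\}$ the integrand is at most $\vartheta m^2r^{-2}|Wz|^2\le\vartheta|\nabla(Wz)|^2$. The integral over $\{r>r_0\}$ is at most $e^{-2\delta m(r_0-R)}$, since $\beta\|z\|\le1$. By (\ref{wsmall}), the boundary term is at most $Cm^{-2}\|Wz\|_1^2$. For large $m$ we conclude that
\[
\|\tau z\|\le C\|Wz\|_1\le Ce^{-cm}.
\]
Now (\ref{lower}) and (\ref{wsmall}) give $\|\RR(i\beta)\|\ge ce^{cm}$, with $\beta\le Cm$. Applying Proposition \ref{time} with $m$ a large multiple of $\log t$, we obtain $d(t)\ge c/\log t$. \ $\square$

\end{document}
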